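\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\tow}{\operatorname{tow}}

\title{Cut, Color and Retract to Show that\\ the Snub Disphenoid is Clique Divergent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larri\'on, Neumann-Lara and Piza\~na conjectured that the iterated clique graphs of every flag triangulation of the sphere grow without bound. The first undecided case has been the \emph{snub disphenoid}, a graph with only eight vertices. In this paper we prove that it is clique divergent. We first give a criterion, based on a few signed colorings of a graph, for its clique graph to retract onto an octahedron. We then use three colorings to retract the fourth iterated clique graph of the snub disphenoid onto the octahedron with $48$ vertices. It follows that the order of the $n$-th iterate lies between towers of twos of heights $n-1$ and $n+1$. The proof can be checked without a computer.
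\end{abstract}

\section{Introduction}

The clique graph $K(G)$ of a graph $G$ is the intersection graph of its maximal complete subgraphs. The main question about the operator $K$ is to tell whether the sequence $G,K(G),K^2(G),\dots$ stays bounded, in which case $G$ is \emph{convergent}, or not, in which case $G$ is \emph{divergent}~\cite{Escalante,Prisner}. The first divergent graph was the octahedron, found by Neumann-Lara~\cite{NL}. It is the only connected one of maximum degree at most four~\cite{LowDegree}. No general method is known, and for infinite automatic graphs the question is undecidable~\cite{Automatic}.

Flag triangulations of closed surfaces have received particular attention. They converge when all degrees are at least seven~\cite{Whitney} and diverge when all degrees equal six~\cite{C6}, and the case of minimum degree six is completely understood~\cite{LimbachWinter}. For the sphere, Larri\'on, Neumann-Lara and Piza\~na conjectured that every flag triangulation diverges~\cite{Whitney,Relations}. This is known for the bipyramids over cycles~\cite{Expansive} and for the icosahedron~\cite{Icosahedron}, by arguments that need an automorphism sending every vertex outside its closed neighborhood. The smallest flag sphere that is not a bipyramid is the snub disphenoid $S$, and it has no such automorphism. Although $S$ has only eight vertices, its behavior was left undecided (see~\cite{Relations,Bordered}), and to our knowledge it has remained so. Its iterates soon become too large to compute.

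In this paper, we determine the behavior of $S$. We write $O_d$ for the complete graph on $2d$ vertices minus a perfect matching.

\begin{theorem}\label{thm:main}
The graph $K^4(S)$ retracts onto $O_{24}$. In particular, the snub disphenoid is clique divergent.
\end{theorem}

Proving divergence by a retraction onto an octahedron is Neumann-Lara's method~\cite{NL}. A standard way to obtain such a retraction is to find an induced octahedron with a face that is a maximal complete subgraph~\cite{Chessboard}. We work one level lower, so that $K^4(S)$ is never constructed. The proof has three steps.

\begin{itemize}
\item \textbf{Cut:} A retraction of $K(H)$ onto $O_d$ can be specified by $d$ bipartitions of the vertices of $H$, such that every clique of $H$ lies on one side of one of them.
\item \textbf{Color:} A coloring of $H$ with $\pm1,\dots,\pm4$ defines eight bipartitions. We give three colorings of the $56$-vertex graph $H=K^3(S)$ such that every clique avoids opposite colors in at least one of them.
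\item \textbf{Retract:} The resulting retraction onto $O_{24}$ passes to all later iterates, and determines their growth up to the top two levels of a tower of exponentials.
\end{itemize}

We do not prove the conjecture for all flag spheres. Together with the known case of the bipyramids, Theorem~\ref{thm:main} confirms it for those with at most eight vertices.

Section~\ref{sec:background} contains the definitions and the two classical facts that we need. Section~\ref{sec:cut} gives the criterion. In Section~\ref{sec:iterates} we compute $K^2(S)$ and $K^3(S)$. Section~\ref{sec:divergence} proves Theorem~\ref{thm:main}, and Section~\ref{sec:growth} derives the growth rate.

\section{Background}\label{sec:background}

All graphs are finite and simple. We refer to~\cite{Prisner} for the general theory of graph operators.

\subparagraph{Clique graph.}
A set of vertices is \textbf{complete} if its elements are pairwise adjacent, and a \textbf{clique} is a maximal complete set. The vertices of the \textbf{clique graph} $K(G)$ are the cliques of $G$, two of them being adjacent when they meet. We set $K^0(G)=G$ and $K^{n+1}(G)=K(K^n(G))$. The graph $G$ is \textbf{divergent} if the orders $|K^n(G)|$ are unbounded. A \textbf{non-neighbor} of $v$ is a vertex different from $v$ and not adjacent to it.

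\subparagraph{Retracts and octahedra.}
A \textbf{morphism} of graphs is a map on vertices that sends adjacent vertices to adjacent or equal vertices. We say that $G$ \textbf{retracts} onto $G'$ if there are morphisms $\iota:G'\to G$ and $r:G\to G'$ with $r\circ\iota=\mathrm{id}$. The \textbf{octahedron} $O_d$ has vertex set $\{1,\dots,d\}\times\{+,-\}$, and the only non-neighbor of $(p,s)$ is $(p,-s)$.

\begin{lemma}[Neumann-Lara~\cite{NL}]\label{lem:NL}
If $G$ retracts onto $G'$, then $K(G)$ retracts onto $K(G')$. Moreover, $K(O_d)\cong O_{2^{d-1}}$. Hence a graph is divergent if one of its iterates retracts onto some $O_d$ with $d\ge3$.
\end{lemma}

\begin{proof}
Send each clique $Q$ of $G'$ to a clique containing $\iota(Q)$, and each clique $Q$ of $G$ to a clique containing $r(Q)$. These maps are morphisms. Their composition sends a clique of $G'$ to a clique containing it, that is, to itself. The cliques of $O_d$ correspond to the $2^d$ sign vectors, and two are disjoint exactly when the vectors are opposite. Finally, $2^{d-1}>d$ for $d\ge3$.
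\end{proof}

\subparagraph{The snub disphenoid.}
The indices $i,j$ are taken modulo $4$. We write $\bi=i+2$, and \emph{$j$ always denotes $i+1$ or $i-1$}, so that $\bj$ is the other one. The \textbf{snub disphenoid} $S$ has the eight vertices $e_i,u_i$ and the eighteen edges
\[
e_ie_j,\qquad u_ie_i,\qquad u_ie_j,\qquad u_iu_\bi .
\]
The neighbors of $u_i$ induce the $4$-cycle $e_je_ie_\bj u_\bi$, and those of $e_i$ induce the $5$-cycle $e_ju_ie_\bj u_\bj u_j$. Thus $S$ has no complete set of size four, and each edge lies in exactly two triangles. The cliques of $S$ are the twelve triangles
\[
T_{ij}=\{u_i,e_i,e_j\},\qquad C_i=\{e_i,u_j,u_\bj\}.
\]
The eight maps $i\mapsto c\pm i$, applied to all indices, act on $S$ and on its iterates. We call them the \textbf{symmetries}.

\section{Cutting and coloring}\label{sec:cut}

In this section $H$ is an arbitrary graph. We give two conditions on $H$ that produce an octahedral retract of $K(H)$.

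\subparagraph{Cutting:}
Two cliques on opposite sides of a bipartition are disjoint, so they may be sent to opposite vertices of an octahedron.

\begin{lemma}[Cutting Lemma]\label{lem:cut}
For $p=1,\dots,d$, let $V_p^+,V_p^-$ be a partition of the vertices of $H$, and let $F_p^+\subseteq V_p^+$ and $F_p^-\subseteq V_p^-$ be non-empty complete sets. Suppose that $F_p^s$ meets $F_{p'}^{s'}$ whenever $p\ne p'$, and that every clique of $H$ is contained in some $V_p^s$. Then $K(H)$ retracts onto $O_d$.
\end{lemma}

\begin{proof}
For each clique $Q$, choose $r(Q)=(p,s)$ with $Q\subseteq V_p^s$. Cliques with opposite images are disjoint, so $r$ is a morphism. Let $\iota(p,s)$ be a clique containing $F_p^s$. The intersection hypothesis makes $\iota$ a morphism. For $p'\ne p$, the clique $\iota(p,s)$ meets both $V_{p'}^+$ and $V_{p'}^-$, so it lies in neither. It does not lie in $V_p^{-s}$, because it contains $F_p^s$. Hence $r(\iota(p,s))=(p,s)$.
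\end{proof}

\subparagraph{Coloring:}
Many cuts can be described at once by a \textbf{signed coloring}, that is, an arbitrary map $\chi$ from the vertices of $H$ to $\{\pm1,\dots,\pm(k+1)\}$. A set of vertices is \textbf{$\chi$-consistent} if it does not contain two vertices of opposite colors.

\begin{lemma}[Coloring Lemma]\label{lem:color}
Let $\chi_1,\dots,\chi_m$ be signed colorings of $H$, let $x_1^\pm,\dots,x_k^\pm$ be vertices, and let $Z_1^\pm,\dots,Z_m^\pm$ be non-empty sets of vertices. Suppose that:
\begin{enumerate}
\item[(a)] $\chi_\tau(x_\ell^\pm)=\pm\ell$ for all $\tau$ and $\ell$, and $\chi_\tau$ has the constant value $\pm(k+1)$ on $Z_\tau^\pm$;
\item[(b)] $F(\tau,s):=\{x_1^{s_1},\dots,x_k^{s_k}\}\cup Z_\tau^{s_{k+1}}$ is complete for all $\tau$ and all $s\in\{+,-\}^{k+1}$;
\item[(c)] for $\tau\ne\tau'$, each of $Z_\tau^+,Z_\tau^-$ meets each of $Z_{\tau'}^+,Z_{\tau'}^-$;
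\item[(d)] every clique of $H$ is $\chi_\tau$-consistent for at least one $\tau$.
\end{enumerate}
Then $K(H)$ retracts onto $O_{m2^k}$.
\end{lemma}

\begin{proof}
Let $V(\tau,s)$ be the set of vertices whose $\chi_\tau$-color is $s_\ell\,\ell$ for some $\ell$. The pairs $V(\tau,s),V(\tau,-s)$ give $m2^k$ bipartitions, and $F(\tau,s)\subseteq V(\tau,s)$ by~(a). The sets $F(\tau,s)$ and $F(\tau',s')$ meet if $\tau\ne\tau'$, by~(c). They also meet if $\tau=\tau'$ and $s'\neq-s$, since $s$ and $s'$ then agree in some coordinate. A $\chi_\tau$-consistent set lies in some $V(\tau,s)$. By (b) and~(d), Lemma~\ref{lem:cut} applies.
\end{proof}

\section{The first three iterates}\label{sec:iterates}

In this section we list the vertices of $K^3(S)$ and record the non-adjacencies that we will use.

\subparagraph{The second iterate.}
We use the stars and neckties of~\cite{Whitney,LowDegree}. The \textbf{star} of a vertex of $S$ is the set of triangles containing it. The \textbf{necktie} of a triangle $T$ consists of $T$ and its three \textbf{ears}, the triangles that share exactly one edge with $T$. The vertex of an ear outside $T$ is an \textbf{apex} of $T$. We keep the names $e_i,u_i$ for the stars, and write $t_{ij},c_i$ for the neckties of $T_{ij},C_i$.

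\begin{lemma}\label{lem:K2}
The graph $K^2(S)$ has the twenty vertices $e_i,u_i,c_i,t_{ij}$, with the following non-neighbors.
\[
\begin{array}{c|l}
e_i & e_\bi,\ u_\bi,\ t_{\bi j},\ t_{\bi\bj}\\
u_i & e_\bi,\ u_j,\ u_\bj,\ c_i,\ c_\bi,\ t_{j\bi},\ t_{\bj\bi}\\
c_i & u_i,\ u_\bi,\ c_j,\ c_\bj,\ t_{\bi j},\ t_{\bi\bj}\\
t_{ij} & e_\bi,\ u_\bj,\ c_\bi,\ t_{\bi\bj},\ t_{\bj\bi}
\end{array}
\]
\end{lemma}

\begin{proof}
The apexes of $T_{01}$ are $u_1,u_2,e_3$, and those of $C_0$ are $e_1,e_2,e_3$. By symmetry, the apexes of a triangle never form a triangle.

Consider a pairwise intersecting family of triangles with no common vertex, and a minimal subfamily with no common vertex. The subfamily has at least three members. For each of them choose a vertex that lies in all the others. These vertices are distinct and pairwise adjacent, so they form a triangle $T$, and the subfamily consists of the ears of $T$. Let $T'$ be a triangle meeting the three ears. If $T'$ were disjoint from $T$, it would consist of the three apexes. If $T'\cap T=\{v\}$, it would contain the apex opposite to $v$, which would then be adjacent to all of $T$. Both are impossible, so $T'$ belongs to the necktie of $T$. Therefore every clique of $K(S)$ is a star or a necktie, and every necktie is a clique. A star has at least four members with a common vertex, so it lies in no necktie and in no other star. Hence every star is a clique too.

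Two stars meet exactly when their vertices are adjacent in $S$. The star of $v$ meets the necktie of $T$ exactly when $v$ is a vertex or an apex of $T$. This excludes $e_2,u_3$ for $T_{01}$, and $u_0,u_2$ for $C_0$. Since the degrees in $S$ are at most five, the neckties of $T$ and $T'$ meet exactly when $T$ meets $T'$. The triangles disjoint from $T_{01}$ are $T_{23},T_{32},C_2$, and those disjoint from $C_0$ are $T_{21},T_{23},C_1,C_3$. The table follows by symmetry.
\end{proof}

\subparagraph{The third iterate.}
We define the following sets of vertices of $K^2(S)$:
\begin{align*}
b_{ij}&=\{u_i,c_j,c_\bj,e_i,e_j,t_{ij},t_{i\bj}\}, &
p_i&=\{u_i,e_i,t_{ij},t_{i\bj},t_{ji},t_{\bj i}\},\\
g_{ij}&=\{u_i,c_j,e_i,e_j,t_{ij},t_{i\bj},t_{ji}\}, &
q_i&=\{c_i,e_i,t_{ij},t_{i\bj},t_{ji},t_{\bj i}\},\\
f_{ij}&=\{c_i,e_i,e_j,t_{ij},t_{i\bj},t_{ji}\}, &
h_{ij}&=\{u_j,c_i,e_i,t_{ij},t_{ji},t_{\bj i}\}.
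\end{align*}
We group them into the families
\[
W_i=\{b_{ij},g_{ij},f_{ij},b_{i\bj},g_{i\bj},f_{i\bj}\},\qquad P_i=\{p_i,q_i,h_{ij},h_{i\bj}\}.
\]
We also let $A_i$ be the family of the four sets
\[
\{u_j,u_\bj,c_i,c_\bi,e_i,t,t'\}\qquad\text{with } t\in\{t_{ji},t_{\bj\bi}\}\text{ and } t'\in\{t_{\bj i},t_{j\bi}\}.
\]

\begin{lemma}\label{lem:K3}
The vertices of $K^3(S)$ are the $56$ members of the families $A_i$, $P_i$ and $W_i$.
\end{lemma}

\begin{proof}
Call the vertices $e_i$ and $t_{ij}$ of $K^2(S)$ \emph{equatorial}. In a complete set of equatorial vertices, the index pairs $\{i,j\}$ of the $t_{ij}$ are pairwise intersecting edges of a $4$-cycle. They therefore have a common index $\ell$, and $c_\ell$ can be added to the set. So every clique contains a non-equatorial vertex.

The sets $N=\{u_1,u_3,c_0,c_2\}$ and $\{u_0,u_2,c_1,c_3\}$ are complete, no edge joins them, and a symmetry exchanges them. It suffices to list the cliques $Q$ for which $U=Q\cap N$ is non-empty. The equatorial non-neighbors of the vertices of $N$ are
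\[
u_1:\ e_3,t_{03},t_{23};\qquad u_3:\ e_1,t_{01},t_{21};\qquad c_0:\ t_{21},t_{23};\qquad c_2:\ t_{01},t_{03}.
\]
The cliques with a given $U$ are obtained by adding to $U$ a maximal complete set of its equatorial common neighbors that contains a non-neighbor of each vertex of $N\setminus U$. The symmetries that preserve $N$ exchange $u_1,u_3$ and exchange $c_0,c_2$ independently. If $u_1,u_3\in U$, the list above forces $U=N$. The case $U=\{c_0,c_2\}$ is impossible, since it forces the non-adjacent vertices $e_1,e_3$ into $Q$. Up to symmetry, five cases remain.
\[
\begin{array}{l|l|l|l|l}
U & \text{forced} & \text{other candidates} & \text{their non-edges} & \text{cliques}\\ \hline
N & \text{none} & e_0,e_2,t_{10},t_{12},t_{30},t_{32} & e_0e_2,\ t_{10}t_{32},\ t_{12}t_{30} & A_0\cup A_2\\
u_1,c_0,c_2 & e_1 & e_0,e_2,t_{10},t_{12} & e_0e_2 & b_{10},b_{12}\\
u_1,c_0 & t_{01} & e_0,e_1,t_{10},t_{12},t_{30} & e_1t_{30},\ t_{12}t_{30} & g_{10},h_{01}\\
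u_1 & t_{01},t_{21} & e_1,t_{10},t_{12} & \text{none} & p_1\\
c_0 & t_{01},t_{03} & e_0,e_1,e_3,t_{10},t_{30} & t_{30}e_1,\ e_1e_3,\ e_3t_{10} & f_{01},f_{03},q_0
\end{array}
\]
Here the candidates are the equatorial vertices adjacent to all of $U$ and to the forced vertices. In the three middle rows, each forced vertex is the only available non-neighbor of a vertex of $N\setminus U$. In the last row, $Q$ contains a non-neighbor of $c_2$, say $t_{01}$ by symmetry, and a non-neighbor of $u_1$, which is $t_{03}$ or $e_3$. If it contains $e_3$, then the equatorial non-neighbors $t_{21},t_{12},e_2$ of $t_{03}$ are excluded by $c_0,e_3,t_{01}$ respectively, so $t_{03}\in Q$ in this case too. The images of the last column under the symmetries are exactly the stated sets.
\end{proof}

\subparagraph{Two ladders.}
We arrange the $24$ members of the families $W_i$ in four rows, each with four cells. The last two rows are the images of the first two under $i\mapsto i+1$.
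\[
\begin{array}{c|cccc}
 & 1 & 2 & 3 & 4\\ \hline
L & \{b_{10}\} & \{g_{10},f_{01}\} & \{g_{01},f_{10}\} & \{b_{01}\}\\
R & \{b_{23}\} & \{g_{23},f_{32}\} & \{g_{32},f_{23}\} & \{b_{32}\}\\ \hline
L' & \{b_{21}\} & \{g_{21},f_{12}\} & \{g_{12},f_{21}\} & \{b_{12}\}\\
R' & \{b_{30}\} & \{g_{30},f_{03}\} & \{g_{03},f_{30}\} & \{b_{03}\}
\end{array}
\]
We write $L_m$ for the $m$-th cell of the first row and $L$ for the union of its cells, and likewise for the other rows. Note that $L\subseteq W_0\cup W_1$ and $R\subseteq W_2\cup W_3$. For sets $X,Y$ of vertices of $K^3(S)$, we write $X\perp Y$ if every member of $X$ is disjoint from every member of $Y$. No complete set of $K^3(S)$ then meets both $X$ and $Y$.

\begin{lemma}[Disjointness]\label{lem:disjoint}
The following relations hold.
\begin{enumerate}
\item[(D1)] $P_i\perp W_\bi$.
\item[(D2)] $A_i\perp A_j\cup A_\bj\cup\{b_{\bi j},b_{\bi\bj}\}$.
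\item[(D3)] $L_m\perp R_n$ and $L'_m\perp R'_n$ whenever $|m-n|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $i=0$ and the rows $L,R$. The members of $P_0$ are contained in $\{u_0,u_1,u_3,c_0,e_0,t_{01},t_{03},t_{10},t_{30}\}$, and the members of $W_2$ avoid this set. The members of $A_0$ are contained in $\{u_1,u_3,c_0,c_2,e_0,t_{10},t_{12},t_{30},t_{32}\}$, and the members of $A_1\cup A_3\cup\{b_{21},b_{23}\}$ avoid this set.

For (D3), the elements $e,u,t$ have first index $0$ or $1$ in the members of $L$, and $2$ or $3$ in the members of $R$. So only elements $c$ can be shared. The indices of those that occur in $L_1,\dots,L_4$ are $\{0,2\},\{0\},\{1\},\{1,3\}$, and in $R_1,\dots,R_4$ they are $\{1,3\},\{3\},\{2\},\{0,2\}$. These sets are disjoint when $|m-n|\le1$.
\end{proof}

\section{Divergence}\label{sec:divergence}

We now apply the Coloring Lemma to $H=K^3(S)$ with $k=m=3$.

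\subparagraph{The distinguished vertices.}
Let
\[
a_0=\{u_1,u_3,c_0,c_2,e_0,t_{12},t_{32}\}\in A_0,\qquad a_1=\{u_0,u_2,c_1,c_3,e_1,t_{03},t_{23}\}\in A_1.
\]
We take $(x_1^+,x_1^-)=(a_0,a_1)$, $(x_2^+,x_2^-)=(f_{12},f_{03})$, $(x_3^+,x_3^-)=(b_{12},b_{03})$, and
\begin{align*}
Z_1^+&=\{b_{10},b_{01},p_0,p_1\}, & Z_2^+&=\{b_{10},g_{32},f_{23}\}, & Z_3^+&=\{p_0,g_{32},f_{32}\},\\
Z_1^-&=\{g_{23},f_{23},g_{32},f_{32}\}, & Z_2^-&=\{b_{01},g_{23},f_{32}\}, & Z_3^-&=\{p_1,g_{23},f_{23}\}.
\end{align*}
Condition (c) can be read off these six sets.

\begin{lemma}[Completeness]\label{lem:complete}
Condition (b) of the Coloring Lemma holds.
\end{lemma}

\begin{proof}
We must check that the relevant cliques of $K^2(S)$ meet. In $Z_1^+$, the cliques $b_{10},b_{01},p_0$ contain $e_0$, the cliques $b_{10},b_{01},p_1$ contain $e_1$, and $p_0,p_1$ contain $t_{01}$. The members of $Z_1^-$, $Z_2^+$, $Z_2^-$, $Z_3^+$, $Z_3^-$ have the common element $e_2$, $c_2$, $c_3$, $t_{30}$, $t_{21}$ respectively. So the six sets are complete. All of them lie in $Z=Z_1^+\cup Z_1^-$.

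Every member of $Z$ contains one of $e_0,t_{12},t_{32}$, and so meets $a_0$. Every member of $Z$ also contains one of $e_1,e_2,t_{10}$, and so meets $f_{12}$ and $b_{12}$. Next, $a_0,f_{12},b_{12}$ contain $t_{12}$, while $a_0,f_{03},b_{03}$ contain $e_0$, and $f_{12},b_{03}$ contain $c_1$. The symmetry $i\mapsto1-i$ preserves $Z$ and exchanges $x_\ell^+$ with $x_\ell^-$ for each $\ell$. It gives all the remaining pairs.
\end{proof}

\subparagraph{The three colorings.}
Table~\ref{tab:colors} defines $\chi_1,\chi_2,\chi_3$. By Lemma~\ref{lem:K3}, each of its columns lists every vertex of $H$ exactly once. Comparing with the definitions above shows that condition (a) holds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|l|l|l}
\text{color} & \chi_1 & \chi_2 & \chi_3\\ \hline
+1 & A_0 & A_0,\ A_2,\ b_{30} & A_0,\ A_2\\
-1 & A_1,\ A_3,\ b_{21},\ b_{23} & A_1 & A_1,\ A_3\\ \hline
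+2 & L'_2 & L'_1,\ L'_2,\ L'_3 & L'_1,\ L'_2,\ L'_3,\ P_2\\
-2 & R'_1,\ R'_2,\ R'_3 & R'_2 & f_{03}\\ \hline
+3 & L'_3,\ L'_4,\ P_2,\ A_2 & b_{12} & b_{12},\ L\\
-3 & b_{03} & R'_3,\ R'_4,\ A_3,\ P_3,\ P_0,\ P_1,\ f_{01} & b_{03},\ g_{03},\ P_3\\ \hline
+4 & L,\ P_0,\ P_1 & b_{10},\ g_{10},\ R_3,\ R_4,\ P_2 & P_0,\ W_3\\
-4 & R_2,\ R_3,\ R_4,\ P_3 & L_3,\ L_4,\ R_1,\ R_2 & P_1,\ b_{23},\ g_{23},\ f_{23}
\end{array}$
\caption{Three signed colorings of $K^3(S)$. A family stands for all of its members.}
\label{tab:colors}
\end{table}

\begin{lemma}[Consistency]\label{lem:consistent}
Every clique $Q$ of $H$ is consistent for at least one of $\chi_1,\chi_2,\chi_3$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:disjoint} rules out most pairs of opposite colors.
\begin{itemize}
\item In each coloring, $Q$ does not contain both colors $\pm1$, by (D2).
\item In each coloring, $Q$ does not contain both colors $\pm2$, by (D3) and $P_2\perp W_0$.
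\item In $\chi_1$, $Q$ does not contain both colors $\pm3$, since $\{b_{03}\}\perp L'_3\cup L'_4\cup P_2\cup A_2$.
\end{itemize}
We will use three further consequences of that lemma. The last two come from (D1).
\begin{enumerate}
\item[(i)] If $b_{12}\in Q$, then $Q$ avoids $R'_3\cup R'_4\cup A_3\cup P_3$. In particular, it avoids color $-3$ of $\chi_3$.
\item[(ii)] If $Q$ meets both $P_0$ and $P_1$, then it avoids $W_2\cup W_3$, and hence $R$.
\item[(iii)] If $Q$ meets exactly one of $P_0$ and $P_1$, then it does not contain both colors $\pm4$ of $\chi_3$. Indeed, it avoids $P_1\cup W_2$ or $P_0\cup W_3$.
\end{enumerate}
Assume that $Q$ is not $\chi_1$-consistent. Then it contains both colors $\pm4$ of $\chi_1$, that is,
\begin{equation}\label{eq:bad}
Q\text{ meets }L\cup P_0\cup P_1\qquad\text{and}\qquad Q\text{ meets }R_2\cup R_3\cup R_4\cup P_3.
\end{equation}

\medskip\noindent\emph{Case 1: $Q$ avoids $L$.}
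By~\eqref{eq:bad}, $Q$ meets $P_0$ or $P_1$. Suppose that it meets exactly one of them. Its only possible vertex of $\chi_3$-color $+3$ is $b_{12}$, so $Q$ is $\chi_3$-consistent by (i) and (iii). Suppose that it meets both. Then it avoids $R$ by (ii), so it meets $P_3$ by~\eqref{eq:bad}, and $b_{12}\notin Q$ by (i). Thus $Q$ avoids colors $+3$ and $-4$ of $\chi_2$, and is $\chi_2$-consistent.

\medskip\noindent\emph{Case 2: $Q$ meets $L$.}
We first show that $Q$ does not contain both colors $\pm4$ of $\chi_2$.
\begin{itemize}
\item Suppose that $Q$ meets $R_3\cup R_4$. By (D3) it avoids $L_3\cup L_4$. So it meets $L_1\cup L_2$, and by (D3) again it avoids $R_1\cup R_2$. Hence it avoids color $-4$.
\item Suppose that $Q$ avoids $R_3\cup R_4$. By~\eqref{eq:bad} it meets $R_2$ or $P_3$. In the first situation $Q\cap L=\{b_{01}\}$ by (D3), and in the second $Q$ avoids $W_1$ by (D1). Either way, $Q\cap L$ is a non-empty subset of $W_0$. So $Q$ avoids $b_{10}$ and $g_{10}$, and by (D1) it avoids $P_2$. Hence it avoids color $+4$.
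\end{itemize}
It follows that $Q$ is $\chi_2$-consistent unless it contains both colors $\pm3$ of $\chi_2$. Assume that it does. By~(i), this means that $b_{12}\in Q$ and that $Q$ meets $P_0\cup P_1\cup\{f_{01}\}$. We show that $Q$ is then $\chi_3$-consistent.

By (i), $Q$ avoids color $-3$ of $\chi_3$, which includes $P_3$. So $Q$ meets $R$ by~\eqref{eq:bad}, and by (ii) it meets at most one of $P_0$ and $P_1$. If it meets one of them, we conclude by (iii). Otherwise it contains $f_{01}\in L_2$, and by (D3) it avoids $R_1\cup R_2\cup R_3$. This set contains $b_{23},g_{23},f_{23}$. Since $Q$ also avoids $P_1$, it avoids color $-4$ of $\chi_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that conditions (a) and (c) of Lemma~\ref{lem:color} hold. Conditions (b) and (d) are Lemmas~\ref{lem:complete} and~\ref{lem:consistent}. Hence $K(H)=K^4(S)$ retracts onto $O_{3\cdot2^3}=O_{24}$, and $S$ is divergent by Lemma~\ref{lem:NL}.
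\end{proof}

\section{Growth}\label{sec:growth}

The retraction also shows that the iterates of $S$ grow essentially as fast as iterated clique graphs can. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$.

\begin{corollary}
For every $n\ge4$, we have $\tow(n-1)\le|K^n(S)|\le\tow(n+1)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:NL}, $K^n(S)$ retracts onto $O_{d_n}$, where $d_4=24$ and $d_{n+1}=2^{d_n-1}$. We have $d_4\ge\tow(3)+2$. If $d_n\ge\tow(n-1)+2$, then $d_{n+1}\ge2\tow(n)\ge\tow(n)+2$. This gives the lower bound. The upper bound follows from $|K^3(S)|=56\le\tow(4)$ and $|K(G)|\le2^{|G|}$.
\end{proof}

For example, $K^6(S)$ has at least $2d_6=2^{2^{23}}$ vertices. By Lemma~\ref{lem:NL}, the lower bounds also hold for every graph that retracts onto $S$.

\subparagraph{Topology.}
A morphism of graphs is a simplicial map between their flag complexes, whose simplices are the complete sets. The flag complex of $O_d$ is a sphere of dimension $d-1$. So, while the flag complex of $S$ is a $2$-sphere, that of $K^n(S)$ has non-zero homology in degree $d_n-1$ for every $n\ge4$, starting with degree $23$ for $K^4(S)$.

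\end{document}
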